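\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The semi-local Strong Harnack inequality]{The semi-local Strong Harnack
inequality: counterexamples and a short proof of a corrected statement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of \cite{L} asserts a Strong Harnack inequality for non-local
kinetic equations that hold locally in time and space and for all velocities.
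We show that this theorem is false as stated, so it has no proof at full
strength. It fails in every dimension under the assumed integral upper bound on
the kernel, and for $d\ge2$ it fails even for the fractional Laplacian. We then
prove the same inequality, for kernels with a pointwise upper bound, when $d=1$
or when the equation holds for all $x$. The proof cancels the tail with a
corrector and applies the Weak Harnack inequality. It needs neither mass
conservation nor pointwise decay.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem formulation}
Let $s\in(0,1)$, $\beta=d+2s$ and $\cT=\partial_t+v\cdot\nabla_x$. We study
non-negative solutions of
\begin{equation}\label{eq}
\cT f=\cL f+h,\qquad
\cL f(v)=\mathrm{PV}\int_{\R^d}[f(w)-f(v)]K(t,x,v,w)\dd w,
\end{equation}
where $h\ge0$ is bounded. For $0<r_0<\frac16$ put
\[
Q^+=\big[-(\tfrac{r_0}4)^{2s},0\big]\times B_{(r_0/4)^{1+2s}}\times B_{r_0/4},
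\qquad
Q^-=Q^+-\big(\tfrac52r_0^{2s}-\tfrac12(\tfrac{r_0}2)^{2s},0,0\big).
\]
Theorem 1 of Loher \cite{L} states that
\begin{equation}\label{SH}
\sup_{Q^-}f\le C\inf_{Q^+}f+CH,\qquad C=C(d,s,\lambda,\Lambda),
\end{equation}
with $H=\|h\|_{L^\infty([-3,0]\times B_1\times B_1)}$, for every admissible
solution in $[-3,0]\times B_1\times\R^d$ and every kernel satisfying
\eqref{K1}--\eqref{K4}. These hypotheses are recalled in
Subsection~\ref{ss:class}.

\subsection{Main results}
Our first result disproves that statement.

\begin{theorem}[Counterexamples]\label{thm:false}
Let $s\in(0,1)$, $0<r_0<\frac16$ and $\lambda=1$. There is
$\Lambda=\Lambda(d,s)$ such that, for every $C>0$, one can find a kernel
satisfying \eqref{K1}--\eqref{K4} and a continuous admissible solution with
$h=0$ and $0\le f\le\jb v^{-\beta}$ for which
\[
\sup_{Q^-}f>C\inf_{Q^+}f .
\]
This can be done
\begin{enumerate}
\item[(a)] for every $d\ge1$, with $f$ and $K$ independent of $x$;
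\item[(b)] for every $d\ge2$, with $K=|v-w|^{-\beta}$ and $f$ independent of $t$.
\end{enumerate}
In both cases $\int f(t,x,v)\dd v$ is independent of $t$ for each $x$.
\end{theorem}

Part (a) calls for a stronger upper bound on $K$. Part (b) shows that for
$d\ge2$ no such bound suffices when $x$ is confined to a ball. In the two
situations that remain, the inequality is true.

\begin{theorem}[Strong Harnack inequality]\label{thm:true}
Let $K$ satisfy \eqref{K1}, \eqref{K3}, \eqref{K4} and
\begin{equation}\label{U}
K(t,x,v,w)\le\Lambda|v-w|^{-\beta}.
\end{equation}
Let $f$ be a solution in $[-3,0]\times\Omega\times\R^d$, and assume one of the
following:
\begin{enumerate}
\item[(i)] $d=1$, $\Omega=B_1$ and $H=\|h\|_{L^\infty([-3,0]\times B_1\times B_1)}$;
\item[(ii)] $d\ge1$, $\Omega=\R^d$ and $H=\|h\|_{L^\infty([-3,0]\times\R^{2d})}$.
\end{enumerate}
Then \eqref{SH} holds for every $0<r_0<\frac16$.
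\end{theorem}

\subsection{Contribution}
Theorem~\ref{thm:true} has the cylinders and the dependence of constants claimed
in \cite{L}. It assumes more, namely \eqref{U} and one of (i), (ii), and
Theorem~\ref{thm:false} shows that neither addition can be omitted. It does not
assume mass conservation or pointwise decay.

No result of \cite{L} is used. Beyond classical facts, we rely on the Weak
Harnack inequality and H\"older continuity of Imbert--Silvestre \cite{IS}, which
\cite{L} also takes as known, and on the constant coefficient kernel bounds of
Hou--Zhang \cite{HZ}. Theorem~\ref{thm:false}(a) needs neither paper, and
Theorem~\ref{thm:true}(i) needs only \cite{IS}. The level set tail bound, the
commutator estimates and the $L^1$ De Giorgi iteration of \cite{L} have no
counterpart here.

\subsection{Literature}
\subsubsection{On the failure of the Strong Harnack inequality}
Kassmann--Weidner \cite{KW1} disproved \eqref{SH} for equations posed in a
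bounded set of velocities, using exterior data concentrated in $x$. Example (b)
follows their idea, but produces the concentration with a solution for all
velocities. Example (a) exploits a known obstruction for jump processes: a
parabolic Harnack inequality forces the kernel to be bounded by its local
averages, which is the condition UJS of \cite{BBK,CKW}.

\subsubsection{On positive results}
A nonlinear substitute for \eqref{SH} is proved in \cite{L2}, and a version with
an $L^p$ tail in \cite{APP}. For parabolic equations, Kassmann--Weidner
\cite{KW2} remove the tail with a corrector depending on time; our correctors
are modelled on theirs. The passage from a Weak Harnack inequality to an upper
bound, near a point of almost maximum, goes back to Krylov--Safonov; see
\cite{CS} for non-local equations. The closest result to case (ii) is the sharp
upper bound on the fundamental solution by Auscher--Niebel \cite{AN}, which
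does not require \eqref{K4}. We do not use it.

\subsection{Strategy}
\subsubsection{For the counterexamples}
We place a unit mass at a large speed $M$. Jumps to small velocities then act as
a source. In (a) the kernel confines this source to a thin slab in $v$ and a
short time. In (b) the fast particles form a thin beam in $x$, and the potential
of a line is unbounded when $d\ge2$.

\subsubsection{For the Strong Harnack inequality}
Suppose that $\cT\Phi$ dominates the tail of $f$, where $\Phi=\Phi(t,x)$. Then
the Weak Harnack inequality applies to $m+\Phi-\min(f,m)$ and bounds $f$ from
above. For $d=1$, we take for $\Phi$ the weighted mass of the fast particles
that have already passed $x$. It grows at the rate of their flux through $x$,
and this flux dominates the tail. In the whole space, we obtain $\Phi$ from a
solution of the constant coefficient equation with a large jump rate.

\subsection{Ellipticity class and notion of solutions}\label{ss:class}
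The conditions of \cite{L} on the measurable kernel are
\begin{align}
&K(v,w)\ge\lambda|v-w|^{-\beta},\label{K1}\\
&\textstyle\int_{|w-v|>r}K(v,w)\dd w\le\Lambda r^{-2s}\quad\text{for all }r>0,\label{K2}\\
&K(v,w)=K(w,v),\label{K3}\\
&K(v,v+z)=K(v,v-z)\quad\text{if }s\ge\tfrac12.\label{K4}
\end{align}
In \cite{L}, \eqref{K1} is written as an inequality between quadratic forms over
an arbitrary subset of $\R^d\times\R^d$. This is equivalent to \eqref{K1} almost
everywhere.

A \emph{solution} in $[-3,0]\times\Omega\times\R^d$ is a bounded function
$f\ge0$ with the following properties for each ball $\omega\subset\Omega$.
Writing $I_0=(-3,0)$, we have
\[
f\in C(I_0;L^2(\omega\times\R^d))\cap L^2(I_0\times\omega;H^s(\R^d)),\qquad
\cT f\in L^2(I_0\times\omega\times\R^d),
\]
and \eqref{eq} holds against test functions in $L^2(I_0\times\omega;H^s(\R^d))$.
A solution is \emph{admissible} if it also conserves mass and satisfies
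$f\le C_q\jb v^{-q}$ for some $q>d$. This is the class of
\cite[Theorem 1 and Definition 1]{L}.

\subsection{Invariant transformations and notation}
The equation and the kernel conditions are preserved by the scaling
$(t,x,v)\mapsto(r^{2s}t,r^{1+2s}x,rv)$, which multiplies $h$ by $r^{2s}$, and by
the Galilean translations $z_0\circ(t,x,v)=(t_0+t,x_0+x+tv_0,v_0+v)$. We use
cylinders that are centred in time,
\[
\cC_r(z_0)=z_0\circ\{|t|<r^{2s},\ |x|<r^{1+2s},\ |v|<r\},\qquad \cC_r=\cC_r(0).
\]
We write $\jb v=(1+|v|^2)^{1/2}$, and $\cL_0$ for the operator with kernel
$|v-w|^{-\beta}$. Unless stated otherwise, $c$ and $C$ depend only on
$d,s,\lambda,\Lambda$.

\subsection{Outline}
Section~\ref{s:prelim} states the tools. Section~\ref{s:false} proves
Theorem~\ref{thm:false}, and Sections~\ref{s:tail}--\ref{s:harnack} prove
Theorem~\ref{thm:true}.

\section{Preliminaries}\label{s:prelim}

\subsection{The non-local kernel}
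Let $\cL'$ have a kernel $0\le K'\le a|v-w|^{-\beta}$ satisfying \eqref{K4}.
For $0\le\psi\in C_b^2(\R^d)$,
\begin{equation}\label{lower}
\cL'\psi(v)\ge-C(d,s)\,a\,\|\psi\|_{C^2(B_1(v))}.
\end{equation}
Indeed, for $|w-v|>1$ we discard $\psi(w)$. For $|w-v|<1$ we use Taylor's
formula; when $s\ge\frac12$ the first order term cancels by \eqref{K4}.

Under the hypotheses of Theorem~\ref{thm:true}, the symmetry \eqref{K3} lets us
move $\cL$ onto the test function:
\begin{equation}\label{dual}
-\int f\,(\cT\varphi+\cL\varphi)=\int h\varphi .
\end{equation}
This holds for smooth $\varphi$, compactly supported in $(t,x)$, whose
derivatives of order at most two are $O(\jb v^{-\beta-1})$.

\subsection{Weak Harnack}
We quote \cite[Theorems 1.5 and 1.6]{IS} in the special case of kernels
satisfying \eqref{K1}, \eqref{K3} and \eqref{U}. Bounded solutions are
continuous in the interior. Moreover, there are $R>1$, $\kappa,\zeta\in(0,1)$
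and $C_0\ge1$, depending only on $d,s,\lambda,\Lambda$, with the following
property. Put
\begin{gather*}
D=(-1,0]\times B_{R^{1+2s}}\times B_R,\qquad
D^+=(-\kappa^{2s},0]\times B_{\kappa^{1+2s}}\times B_\kappa,\\
D^-=(-1,-1+\kappa^{2s}]\times B_{\kappa^{1+2s}}\times B_\kappa .
\end{gather*}
Let $u\in L^2_{t,x}(L^\infty+H^s)_v$ be non-negative for all $v\in\R^d$, with
$u\in C_tL^2_{x,v}$ and $\cT u\in L^2$ on $D$. If $\cT u-\cL u\ge-H$ weakly in
$D$ for a constant $H\ge0$, then
\begin{equation}\label{WH}
\Big(\fint_{D^-}u^\zeta\Big)^{1/\zeta}\le C_0\Big(\inf_{D^+}u+H\Big).
\end{equation}

\subsection{The fractional Kolmogorov equation}
The heat kernel of $\cL_0$ satisfies $q_t(v)\asymp t(t^{1/(2s)}+|v|)^{-\beta}$.
For $a>0$, the equation $\cT F=a\cL_0F$ has the semigroup
\begin{equation}\label{S}
\begin{aligned}
S^a_tg(x,v)&=\iint p^a_t(x-y-tw,v-w)g(y,w)\dd y\dd w\\
&=\iint p^a_t(y,w)g(x-y-t(v-w),v-w)\dd y\dd w ,
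\end{aligned}
\end{equation}
where $p_t^a$ is a probability density with $\int p^a_t\dd x=q_{at}$. Duhamel's
formula holds for functions $F$ that are bounded together with $\cT F$ and two
derivatives in $(x,v)$. Put $\ell=t^{1+1/(2s)}$. By \cite[Theorem 1.1]{HZ}, with
the powers of $t$ collected,
\begin{equation}\label{HZ}
p^a_t(x,v)\asymp\ell^{1-d}\Big(t^{\frac1{2s}}+\frac{|x|}t+|v|\Big)^{-1-\beta}
\Big(1+\frac1\ell\min_{0\le\sigma\le t}|x-\sigma v|\Big)^{1-\beta}
\end{equation}
for all $t>0$, with constants depending on $d,s,a$. In particular, for
$\xi,\xi'\in\R^{2d}$,
\begin{equation}\label{HZ2}
p_t^a\le C_a\,p_t^\lambda\quad(t>0),\qquad
p_t^a(\xi+\xi')\le C_a\jb{\xi'}^{2\beta}p_t^a(\xi)\quad(1\le t\le2).
\end{equation}

\section{Counterexamples}\label{s:false}

The equation is linear, so it suffices to obtain $f\le C_M\jb v^{-\beta}$ and
then divide by $C_M$.

\subsection{Proof of Theorem \ref{thm:false}(a)}
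Fix times $t_-$ and $t_+$ interior to the time intervals of $Q^-$ and $Q^+$.
Let $\varepsilon$ be small, $M$ large, and
\[
I=(t_--\varepsilon^{2s},t_-)\subset(-3,0),\qquad E=B_1(Me_1)\cup B_1(-Me_1).
\]

\emph{Step 1: The kernel.} Set $K=|v-w|^{-\beta}+k$, where
\[
k(t,v,v+z)=M^{-2s}\,\one_I(t)\,\one_E(z)\,
\one_{\{\operatorname{dist}(v_1,\,z_1\mathbb Z)<\varepsilon\}} .
\]
This expression is unchanged by $(v,z)\mapsto(v+z,-z)$ and by $z\mapsto-z$, so
\eqref{K3} and \eqref{K4} hold. We have $\int k\dd w\le k_0:=2|B_1|M^{-2s}$, and
$k=0$ for $|v-w|>2M$. Hence \eqref{K2} holds with $\Lambda=\Lambda(d,s)$.
Condition \eqref{K1} holds with $\lambda=1$.

\emph{Step 2: The solution.} Let $\cK_t\varphi(v)=\int[\varphi(w)-\varphi(v)]k\dd w$
and $g(t,v)=q_{t+4}(v-Me_1)$. Define $f=f(t,v)$ on $[-3,0]\times\R^d$ by
\begin{equation}\label{duh}
f(t)=g(t)+\int_{-3}^tq_{t-\tau}*\cK_\tau f(\tau)\dd\tau .
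\end{equation}
The operators $\cK_t$ and $q_t*{}$, $t\le3$, are bounded on
$\jb v^{-\beta}L^\infty$. So Picard iteration gives a unique solution in that
space, and it is continuous. It is non-negative, because $e^{k_0t}f$ solves the
analogous equation with the positivity preserving operator $\cK_t+k_0$.

Since $\cK f\in L^2_{t,v}$, Plancherel's theorem gives
$f\in L^2_tH^{2s}_v$ and $\partial_tf=\cL f\in L^2_{t,v}$. By symmetry
$\int\cK_tf\dd v=0$, so $\int f\dd v=1$ at all times. Thus $f$ is an admissible
solution, for all $x\in\R^d$.

\emph{Step 3: The limit $M\to\infty$.} The norm of $\cK_t$ on $L^\infty$ is at
most $2k_0$. Gronwall's lemma gives $\|f-g\|_\infty\le CM^{-2s}$, so
$M^{2s}\cK f$ is uniformly bounded and $M^{2s}\cK(f-g)\to0$ uniformly. For fixed
$v$ and large $M$, we have $\operatorname{dist}(v_1,z_1\mathbb Z)=|v_1|$ for all
$z\in E$. Therefore, pointwise,
\[
M^{2s}\cK_tf(t,v)\to\one_I(t)\one_{\{|v_1|<\varepsilon\}}\Gamma(t,v),\qquad
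\Gamma(t,v)=\int_{B_1}q_{t+4}(v+z)\dd z\asymp\jb v^{-\beta}.
\]
Also $M^{2s}g(t,v)=O(M^{-d})$ locally uniformly in $v$. Dominated convergence in
\eqref{duh} yields
\[
M^{2s}f(t,v)\to u(t,v):=\int_{I\cap\{\tau<t\}}\int_{|w_1|<\varepsilon}
q_{t-\tau}(v-w)\Gamma(\tau,w)\dd w\dd\tau .
\]
By scaling,
\[
u(t_-,0)\ge c\int_0^{\varepsilon^{2s}}\!\int_{B_\varepsilon}q_\tau\dd w\dd\tau
\ge c\,\varepsilon^{2s}.
\]
On the other hand, the source has total mass at most $C\varepsilon^{1+2s}$, and
$t_+-\tau\ge t_+-t_-$ for $\tau\in I$. So
$u(t_+,0)\le C(r_0)\varepsilon^{1+2s}$. Hence
\[
\liminf_{M\to\infty}\frac{f(t_-,0)}{f(t_+,0)}\ge\frac{c(r_0)}\varepsilon .
\]
Since $f$ is continuous and $\varepsilon$ is arbitrary, this proves (a).\qed

\begin{remark}
The same example contradicts the $L^1$--$L^\infty$ bound
\cite[Proposition 5]{L}. Indeed, $u$ has integral $O(\varepsilon^{1+2s})$, while
$u(t_-,0)\ge c\varepsilon^{2s}$. One gap in the argument of \cite{L} is the
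following. For a level $l>0$, the tail bound in Section 3 there involves a
cylinder of radius $R_0=2\max\{R,(C_q/l)^{1/q}\}$. Section 4 applies it with $R$
in place of $R_0$. In the example, $R_0/R\to\infty$ at the relevant levels.
\end{remark}

\subsection{Proof of Theorem \ref{thm:false}(b)}
Let $g\in C_c^\infty(B_{1/M}(-2e_1)\times B_1(Me_1))$ be non-negative with
$\iint g=1$, and put
\[
f(x,v)=\int_0^\infty S^1_tg(x,v)\dd t,\qquad
\gamma=(d-1)\Big(1+\frac1{2s}\Big)>1 .
\]
Note that $\ell^{1-d}=t^{-\gamma}$.

\emph{Step 1: Admissibility.} For $t\le1$,
\[
S^1_tg\le\|g\|_\infty\,q_t*\one_{B_1(Me_1)}\le C_M\jb v^{-\beta}.
\]
For $t\ge1$, \eqref{HZ} gives $S^1_tg\le C_Mt^{-\gamma}\jb v^{-1-\beta}$. The same
bounds hold for $|\nabla_xS_t^1g|=|S_t^1\nabla_xg|$. So $f$ is continuous,
$f+|\nabla_xf|\le C_M\jb v^{-\beta}$, and $v\cdot\nabla_xf-\cL_0f=g$ in
distributions.

The right-hand side vanishes for $x\in B_1$. As $d\ge2$, we have
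$2(\beta-1)>d$, so $v\cdot\nabla_xf\in L^2(B_1\times\R^d)$. The equation then
gives $f\in L^2(B_1;H^{2s})$. Since $f$ is stationary, it conserves mass. Thus
it is admissible.

\emph{Step 2: The ratio.} By \eqref{S}, $f(x,0)$ is the average over
$(y,w)\in\operatorname{supp}g$, with weight $g$, of
$\int_0^\infty p^1_t(x-y-tw,-w)\dd t$. The minimum in \eqref{HZ} becomes
\[
\Delta=\min_{0\le\sigma\le t}|x-y-\sigma w| .
\]

Take $x=0$ and $t\le1$ with $\ell\ge3/M$. Then $t\ge3/M$, and the choice
$\sigma=2/M$ shows that $\Delta\le3/M\le\ell$. Also $|y+tw|/t\le CM$. Hence
\[
M^{1+\beta}f(0,0)\ge c\int_{(3/M)^{2s/(1+2s)}}^1t^{-\gamma}\dd t
\longrightarrow\infty\qquad(M\to\infty).
\]

Now take $x=\delta e_2$ with $\delta=\frac12(r_0/4)^{1+2s}$. The line $y+\R w$
tends to $\R e_1$, so $\Delta\ge\delta/2$ for large $M$ and all $t$. Hence
\[
M^{1+\beta}f(\delta e_2,0)\le C\int_0^\infty\ell^{1-d}
\Big(1+\frac\delta{2\ell}\Big)^{1-\beta}\dd t .
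\]
The integral is independent of $M$. It is finite, because the integrand is
$O(\ell^{2s})$ near zero and $O(t^{-\gamma})$ at infinity. Thus
$f(0,0)/f(\delta e_2,0)\to\infty$, which proves (b).\qed

\section{Tail bound and correctors}\label{s:tail}

From now on the hypotheses of Theorem~\ref{thm:true} are in force. We write
\[
\rho(t,x)=\int_{\R^d}f(t,x,v)\jb v^{-\beta}\dd v .
\]

\begin{lemma}[Tail bound]\label{lem:tail}
Let $U'\Subset U$ be bounded open subsets of the $(t,x)$-domain, and let
$B\subset\R^d$ be a ball. Then
\[
\int_{U'}\rho\le C\int_{U\times B}f .
\]
Here $C$ also depends on the pair $(U',U)$ up to translation, on the radius of
$B$, and on a bound for its centre.
\end{lemma}

\begin{proof}
Take non-negative $\chi\in C_c^\infty(U)$ and $\psi\in C_c^\infty(B)$, with
$\chi=1$ on $U'$ and $\psi\not\equiv0$. By \eqref{K1} outside $B$ and
\eqref{lower} inside $B$, we have $\cL\psi\ge c\jb v^{-\beta}-C\one_B$. Since
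$h\ge0$, \eqref{dual} gives $\int f(\chi\cL\psi+\psi\cT\chi)\le0$. The claim
follows.
\end{proof}

\begin{lemma}[Corrector]\label{lem:corr}
There is $\theta\in(0,1)$, depending only on $d,s,\lambda,\Lambda$, with the
following property. Let $f$ be a solution near $\overline D$, with $h\le H$ in
$D$ and $f\le m$ in $(-1,0]\times B_{R^{1+2s}}\times B_{2R}$. Let
$\Phi=\Phi(t,x)\ge0$ be bounded and continuous, with $\cT\Phi\in L^2(D)$ and
\[
\cT\Phi\ge\int_{\R^d}(f(t,x,w)-m)_+K(t,x,v,w)\dd w\quad\text{in }D .
\]
Then
\[
f(0)\le(1-\theta)m+C\fint_Df+\sup_D\Phi+H .
\]
\end{lemma}

\begin{proof}
If $\fint_{D^-}f\ge m/4$, then $f(0)\le m\le C\fint_Df$. Otherwise $f\le m/2$ on
at least half of $D^-$. The function $u=m+\Phi-\min(f,m)$ is non-negative for
all $v$, and in $D$
\[
\cT u-\cL u=\cT\Phi-h-\int(f(w)-m)_+K\dd w\ge-H .
\]
As $u\ge m/2$ on half of $D^-$, \eqref{WH} gives, with
$\theta=2^{-1-1/\zeta}/C_0$,
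\[
\theta m\le\inf_{D^+}u+H\le m+\sup_D\Phi-f(0)+H.\qedhere
\]
\end{proof}

\section{Local boundedness}\label{s:bounded}

\begin{proposition}[$L^\zeta$--$L^\infty$ bound]\label{prop:bdd}
If $\cC_r(z)\subset(-3,0)\times B_1\times B_1$, then
\[
f(z)\le C\Big(\fint_{\cC_r(z)}f^\zeta\Big)^{1/\zeta}+CH .
\]
\end{proposition}

We first prove, separately in cases (i) and (ii), that every such cylinder
satisfies
\begin{equation}\label{star}
f(z)\le(1-\theta)\sup_{\cC_r(z)}f+C\fint_{\cC_r(z)}f+CH .
\end{equation}
Since $r\le1$, we may rescale $\cC_r(z)$ to any fixed radius larger than $1$
without increasing $h$.

\subsection{The corrector in dimension one}
Rescale so that $\cC_r(z)=\cC_{3R}$, and let $m=\sup_{\cC_{3R}}f$. Put
$\mu(t)=\int_{|y|<(2R)^{1+2s}}\rho(t,y)\dd y$. By Lemma~\ref{lem:tail},
\begin{equation}\label{mu}
\int_{-1}^1\mu\dd t\le C\int_{\cC_{3R}}f .
\end{equation}

\emph{Step 1: Mass and flux of the fast particles.} Let $\psi\ge0$ be smooth,
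with $\psi(w)=0$ for $w\le R$ and $\psi(w)=w^{-\beta-1}$ for $w\ge2R$. Set
\[
n=\int f\psi\dd w,\qquad j=\int wf\psi\dd w,\qquad e=\partial_tn+\partial_xj .
\]
Then $0\le n\le j\le C\rho$ and $e=\int(\cT f)\psi\dd w\in L^2$. By
\eqref{dual}, \eqref{lower} and $h\ge0$,
\[
e\ge\int f\cL\psi\dd w\ge-C\rho .
\]

\emph{Step 2: The corrector.} Let $\chi\in C_c^\infty(B_{(2R)^{1+2s}})$ satisfy
$0\le\chi\le1$ and $\chi=1$ on $B_{R^{1+2s}}$. Define
\[
\Phi_+(t,x)=\int_x^\infty n(t,y)\chi(y)\dd y .
\]
Integrating by parts,
\begin{equation}\label{flux}
\partial_t\Phi_+=j\chi+\int_x^\infty(j\chi'+e\chi)\dd y\ge j\chi-C\mu(t).
\end{equation}
In $D$ we have $\partial_x\Phi_+=-n$ and $|v|<R$. Therefore
\[
\cT\Phi_+\ge\int(w-v)f\psi\dd w-C\mu
\ge\frac12\int_{2R}^\infty f(t,x,w)w^{-\beta}\dd w-C\mu .
\]

Next, $\alpha(t)=\int n\chi\dd y$ satisfies $\alpha\le C\mu$. It also satisfies
$\alpha'\ge-C\mu$, by \eqref{flux} with $x$ to the left of
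$\operatorname{supp}\chi$. So for $-1\le t\le0$,
\[
\Phi_+(t,x)\le\alpha(t)\le\int_0^1\alpha\dd\tau+C\int_{-1}^1\mu\dd\tau
\le C\int_{-1}^1\mu\dd\tau .
\]

\emph{Step 3: Conclusion.} The reflection $(x,v)\mapsto(-x,-v)$ gives a function
$\Phi_-$ with the same properties for $w<-2R$. By \eqref{U}, we have
$K\le C|w|^{-\beta}$ for $|v|<R$ and $|w|>2R$. Hence
\[
\Phi=C_1(\Phi_++\Phi_-)+C_2\int_{-1}^t\mu\dd\tau
\]
satisfies the hypotheses of Lemma~\ref{lem:corr}, for $C_1$ large and then $C_2$
large. By \eqref{mu}, $\sup_D\Phi\le C\int_{\cC_{3R}}f$. This proves
\eqref{star} in case (i).

\subsection{The corrector in the whole space}
Suppose that the equation holds in a neighbourhood of $[0,2]\times\R^{2d}$. We
show that, for some $L=L(d,s,\lambda,\Lambda)$,
\begin{equation}\label{L1}
f(1,0,0)\le C\int_1^2\int_{|(x,v)|<L}f\dd x\dd v\dd t+CH .
\end{equation}
After rescaling $\cC_r(z)$ to a large fixed cylinder centred at $(1,0,0)$, this
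implies \eqref{star}.

\emph{Step 1: A majorant for the averages of $f$.} Let
$\phi(x,v)=\jb{(x,v)}^{-2\beta-2d-1}$, so that
\[
|\nabla\phi|+|\nabla^2\phi|+|v\cdot\nabla_x\phi|\le C\phi .
\]
For $\eta>0$ put $F=\phi*f+H+\eta$, the convolution being in $(x,v)$. Use
\eqref{dual} with a cutoff in space, which is then removed by dominated
convergence. This gives
\[
\cT F=\iint f(t,y,w)\big[(v-w)\cdot\nabla_x+\cL_w\big]\phi(x-y,v-w)\dd y\dd w
+\phi*h ,
\]
where $\cL_w$ acts in $w$ with the kernel $K(t,y,\cdot,\cdot)$.

Let $a\ge\Lambda$ be a constant, to be fixed in Step 2. The operators
$\cL-\lambda\cL_0$ and $a\cL_0-\cL$ have non-negative kernels, so \eqref{lower}
applies to both. We obtain
\[
\lambda\cL_0F-CF\le\cT F\le a\cL_0F+C_aF .
\]
Set $G(t)=e^{At}S^a_tF(0)$, with $A=A(a)\ge C_a$ large. Duhamel's formula and the
first bound in \eqref{HZ2} give, for $0\le t\le2$,
\begin{equation}\label{FG}
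c_aG(t)\le e^{-Ct}S^\lambda_tF(0)\le F(t)\le G(t).
\end{equation}
Differentiating the second formula in \eqref{S} yields
\begin{equation}\label{slow}
|\nabla_{x,v}G|+|\nabla_{x,v}^2G|\le CG,\qquad\text{with $C$ independent of $a$.}
\end{equation}
Finally, apply \eqref{lower} to the kernel $|v-w|^{-\beta}-\jb{v-w}^{-\beta}$.
For $A$ large enough,
\begin{equation}\label{grow}
\cT G=a\cL_0G+AG\ge a\int G(t,x,w)\jb{v-w}^{-\beta}\dd w\ge0 .
\end{equation}

\emph{Step 2: A pointwise bound.} Let $\nu=d(1+s)/s$ and
\[
\sigma=\sup_{(0,2]\times\R^{2d}}\frac{t^\nu f}G .
\]
This is finite, since $f$ is bounded and $G\ge\eta$. We claim that $\sigma\le C$
for a suitable $a$. Below we fix a small $\delta$ and then $a$; neither choice
depends on $f$ or $\eta$.

Choose $z_0$ with $t_0^\nu f(z_0)\ge(1-\delta)\sigma G(z_0)$. A Galilean change of
variables preserves \eqref{FG}--\eqref{grow}, so we may assume that
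$z_0=(t_0,0,0)$. By \eqref{grow}, $b(t)=G(t,0,0)$ is increasing. Let
$r^{2s}=\delta't_0$, where $\delta'=\delta'(\delta)\le\delta$ is so small that
$2Rr\le\delta$ and $(Rr)^{1+2s}\le\delta$.

For $t_0-r^{2s}<t\le t_0$, $|x|\le\delta$ and all $w$, the definition of $\sigma$
and \eqref{slow} give
\[
f(t,x,w)\le(1+C\delta)\,f(z_0)\,\frac{G(t,0,w)}{b(t_0)} .
\]
If also $|w|\le\delta$, then $G(t,0,w)\le(1+C\delta)b(t_0)$. Fix $\delta$ so small
that, for these $(t,x,w)$,
\[
f(t,x,w)\le m:=(1+\theta)f(z_0).
\]
For $|v|<Rr$ and $|w|>\delta$, we have $K\le C\delta^{-\beta}\jb w^{-\beta}$. By
\eqref{grow},
\[
\int(f(t,x,w)-m)_+K\dd w\le\frac{C\delta^{-\beta}}a\,f(z_0)\,\frac{b'(t)}{b(t_0)} .
\]
Fix $a\ge\Lambda$ so that $C\delta^{-\beta}/a\le\theta^2/2$. From here on,
constants depending on $\delta$ and $a$ are denoted by $C$.

Let $D_r$ be $D$ scaled by $r$ and translated to $z_0$. Lemma~\ref{lem:corr}
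applies in $D_r$ with
\[
\Phi(t)=\frac{\theta^2}2f(z_0)\frac{b(t)}{b(t_0)} .
\]
Since $(1-\theta)m+\sup_{D_r}\Phi\le(1-\theta^2/2)f(z_0)$, we get
\[
f(z_0)\le C\fint_{D_r}f+CH\le Cr^{-2d(1+s)}\sup_{t\le t_0}F(t,0,0)
\le Ct_0^{-\nu}b(t_0).
\]
The second inequality uses $\phi\ge c$ on bounded sets and $F\ge H$, and the
third uses \eqref{FG}. Thus $\sigma\le C$.

\emph{Step 3: Localisation.} Return to the original coordinates and let
$1\le t\le2$. By Step 2 and the second bound in \eqref{HZ2},
\[
f(t,\xi)\le CG(t,\xi)\le C\jb\xi^{2\beta}G(t,0),\qquad\xi\in\R^{2d}.
\]
Together with \eqref{FG} and the decay of $\phi$, this gives
\[
G(t,0)\le CF(t,0)\le C\int_{|\xi|<L}f(t,\xi)\dd\xi+\frac CLG(t,0)+C(H+\eta).
\]
For $L$ large, the middle term is absorbed on the left. Moreover,
$f(1,0,0)\le CG(1,0)\le CG(t,0)$ by \eqref{grow}. We integrate over $t\in[1,2]$
and let $\eta\to0$ to obtain \eqref{L1}.

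\subsection{Proof of Proposition \ref{prop:bdd}}
Rescale so that $\cC_r(z)=\cC_1$. Put $N=(2d(1+s)+2s)/\zeta$ and
$Y=(\int_{\cC_1}f^\zeta)^{1/\zeta}+H$. Insert
$\fint f\le(\sup f)^{1-\zeta}\fint f^\zeta$ into \eqref{star} and use Young's
inequality. For every $\cC_\varrho(z')\subset\cC_1$ we find
\[
f(z')\le\Big(1-\frac\theta2\Big)\sup_{\cC_\varrho(z')}f+C\varrho^{-N}Y .
\]
Choose $q<1$ with $(1-\theta/2)q^{-N}<1$, and let $\varrho_i=cq^i$. Define
\[
E_0=\{0\},\qquad E_{i+1}=\bigcup_{z'\in E_i}\cC_{\varrho_i}(z').
\]
The points of these sets satisfy $|t|\le\sum\varrho_i^{2s}$,
$|v|\le\sum\varrho_i$ and $|x|\le2\sum\varrho_i^{2s}\sum\varrho_i$. So they lie
in $\cC_1$ if $c$ is small. Hence
\[
\sup_{E_i}f\le\Big(1-\frac\theta2\Big)\sup_{E_{i+1}}f+Cq^{-iN}Y .
\]
Since $f$ is bounded, iteration gives $f(0)\le CY$.\qed

\section{Strong Harnack inequality}\label{s:harnack}

\begin{proof}[Proof of Theorem \ref{thm:true}]
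Rescale so that $r_0=1$. Then $h\le H$ in $(-3,0)\times B_6\times B_6$, and
Proposition~\ref{prop:bdd} holds for cylinders in that set. The cylinders
$Q^\pm$ lie in $\{t\ge-T\}$, where
$T=\frac52-\frac12\,2^{-2s}+4^{-2s}<3$. Fix an integer $k\ge4$, depending only
on $d,s,\lambda,\Lambda$, so large that all the cylinders below stay in the
domain. We consider
\[
\tfrac1k\le\tau\le\tfrac3k,\qquad-T\le t<t+\tau<0,\qquad x,v,w\in B_1 .
\]

\emph{Step 1: Along a characteristic.} Let $\tau_0=1-\kappa^{2s}/2$. For small
$c$, every $z\in\cC_c(-\tau_0,0,0)$ satisfies $\cC_c(z)\subset D^-$. So, when $f$
solves the equation in $D$, Proposition~\ref{prop:bdd} and \eqref{WH} give
\[
\sup_{\cC_c(-\tau_0,0,0)}f\le C(f(0)+H).
\]
Scaling by $(\tau/\tau_0)^{1/(2s)}$ and translating, we find a fixed
$\varrho>0$ such that
\begin{equation}\label{char}
\sup_{\cC_\varrho(t,x,w)}f\le C\big(f(t+\tau,x+\tau w,w)+H\big).
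\end{equation}

\emph{Step 2: A change of velocity.} Choose balls $U'\Subset U$ centred at
$(t,x)$, and a radius $r$, all of fixed size, such that
\[
U\times B_\varrho(w)\subset\cC_\varrho(t,x,w),\qquad
\cC_r(t,x,v)\subset U'\times B_2 .
\]
By Proposition~\ref{prop:bdd}, Jensen's inequality and Lemma~\ref{lem:tail},
\[
f(t,x,v)\le C\int_{U'}\rho+CH\le C\int_{U\times B_\varrho(w)}f+CH .
\]
With \eqref{char}, this yields
\begin{equation}\label{link}
f(t,x,v)\le C\big(f(t+\tau,x+\tau w,w)+H\big).
\end{equation}

\emph{Step 3: The chain.} Let $z^\pm=(t^\pm,x^\pm,v^\pm)$ be interior points of
$Q^\pm$. Then $1\le t^+-t^-\le3$ and $|x^\pm|,|v^\pm|<\frac14$. Put
\[
\tau=\frac{t^+-t^-}k,\qquad\bar v=\frac{x^+-x^--\tau v^+}{(k-1)\tau}.
\]
Then $|\bar v|\le(\frac12+\frac3{4k})/(1-\frac1k)<1$. Starting from $z^-$, apply
\eqref{link} $k-1$ times with $w=\bar v$, and then once with $w=v^+$. The
positions stay in $B_1$, and the chain ends at $z^+$. Therefore
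$f(z^-)\le C(f(z^+)+H)$, which is \eqref{SH}.
\end{proof}

\end{document}
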